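\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\oi}[1]{\left]#1\right[}

\title{A short proof of the homogenization of friction\\ under a sliding convex indentor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ballard and Iurlano proved that the steady sliding of a convex rigid indentor on a two-dimensional elastic half-space, with a Lipschitz-continuous friction coefficient, has a unique solution. They also showed that a periodic coefficient $f$, suitably normalized, homogenizes to $\tan\langle\arctan f\rangle$. We give a short proof of these results. The Cauchy transform of the contact pressure is written as a quotient of two explicit functions, in which one can pass to the limit directly. The same proof covers all bounded measurable friction coefficients, does not need periodicity, and gives weak convergence of the tractions in $L^p$.
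\end{abstract}

\section{Introduction}

Contact with Coulomb friction in linear elasticity does not derive from an energy, so the variational methods of homogenization do not apply to it. A model case in which the question can nevertheless be settled is that of a rigid indentor sliding steadily on a two-dimensional half-space. Ballard studied this problem for a constant friction coefficient in \cite{B13}, and for a step function in \cite{B16}.

The homogenization theorem is due to Ballard and Iurlano \cite{BI}. For a convex indentor and a Lipschitz-continuous coefficient, they prove that there is exactly one solution. They then show that a rapidly oscillating periodic coefficient $\bar f$ acts in the limit as the constant $\bar f_{\rm eff}$ given by:
\[
\arctan(\gamma\bar f_{\rm eff})=\bigl\langle\arctan(\gamma\bar f)\bigr\rangle,\qquad \gamma:=\frac{1-2\nu}{2(1-\nu)},
\]
where $\nu$ is the Poisson ratio and $\langle\cdot\rangle$ is the mean over a period. Their proof, the only one we know of, replaces the problem with a weighted variational inequality in $H^{-1/2}$. Coercivity and T-monotonicity are obtained from Green's formulae, regularity from a Lewy--Stampacchia inequality, and the limit from weighted estimates and compensated compactness.

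The proof given here needs none of these steps. It works with the Cauchy transform $F$ of the contact pressure, which maps the upper half-plane into itself, and it rests on three observations.
\begin{itemize}
\item Once the contact interval is known, $F$ is a quotient of two explicit functions. The endpoints of the interval are found by Brouwer's theorem in the plane. All the required inequalities follow from the monotonicity of the slope of the indentor.
\item Any two solutions satisfy one and the same \emph{linear} boundary condition, and this forces them to coincide.
\item The friction coefficient enters the quotient only through integrals of its arctangent. Homogenization thus follows from the continuity already used in Brouwer's theorem.
\end{itemize}
There is a single a priori estimate, the classical one for a holomorphic function with values in a sector. No regularity of the friction coefficient is used, so we also obtain the extension to discontinuous coefficients which is anticipated in \cite[Section~2.5]{BI}. Nonconvex indentors are not considered.

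Several ideas are borrowed. The exponential formula for the flat punch and its use for homogenization come from \cite{BI}, as does the concavity argument of Lemma~\ref{lem:shape}. Solving a singular integral equation by means of such an exponential goes back to Carleman (see \cite{Mus,Tri}). Without friction, our endpoint conditions and the difference quotient in \eqref{eq:R} are the usual ones for equilibrium measures in a convex external field (see \cite{ST} and \cite[Appendix]{MM}). Describing a function by its boundary argument is the method of Aronszajn and Donoghue \cite{AD}, and weak limits of these arguments are common in spectral theory \cite{Rem}. Linearizing along the chord between two solutions is a familiar device for nonlinear Riemann--Hilbert problems \cite{Weg}. No result of \cite{BI} is assumed.

Section~\ref{sec:results} sets the problem and states the results. Section~\ref{sec:proofs} proves them, treating in turn the flat punch, existence, uniqueness and homogenization. Appendix~A states the classical facts that are used.

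\section{Position of the problem and statement of the results}
\label{sec:results}

\subsection{The contact problem}

Let $I:=\oi{-1,1}$. Functions on $I$ are extended by zero to $\R$, and the Hilbert transform is:
\[
\Hi[h](x):=\frac1\pi\,{\rm pv}\!\int_\R\frac{h(s)}{s-x}\dd s .
\]
The data are the total normal force $P>0$, the shape $g\in W^{1,\infty}(I)$ of the indentor, which is always assumed \emph{convex}, and the normalized friction coefficient $f=\gamma\bar f\in L^\infty(I)$. The unknowns are the normal traction $t$ and the normal displacement $u$. We refer to \cite[Section~2.1]{BI} for the mechanical derivation.

\medskip
\noindent\textbf{Problem $\mathscr P$.} Find $(t,u)\in\cup_{q>1}L^q(I)\times\cup_{q>1}W^{1,q}(I)$ such that:
\[
\begin{aligned}
\bullet\quad&\Hi[t]+f\,t=u',\qquad\text{a.e. in }I,\\
\bullet\quad&u\le g,\qquad t\le0,\qquad(u-g)\,t=0,\qquad\text{a.e. in }I,\\
\bullet\quad&\textstyle\int_I t\dd x=-P.
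\end{aligned}
\]

Throughout the paper, $\beta\in\left[0,1/2\right[$ is any number such that $|\arctan f|\le\pi\beta$ for all the friction coefficients under consideration, and $p$ is any exponent such that:
\[
1<p<(1/2+\beta)^{-1}.
\]

\subsection{Statement of the results for the flat punch}

\begin{prop}\label{prop:flat}
Let $f\in L^\infty(I)$ and $\tau:=\Hi[\arctan f]$. The function:
\[
t^0(x):=\frac{e^{\tau(x)}}{\pi\sqrt{1-x^2}\sqrt{1+f^2(x)}},\qquad x\in I,
\]
belongs to $L^p(I)$, has integral $1$ and satisfies $\Hi[t^0]+ft^0=0$ a.e. in $I$. Hence $(-Pt^0,0)$ solves problem~$\mathscr P$ for $g=0$.
\end{prop}

This is \cite[Proposition~11]{BI}. It shows that the change of unknown $\tilde t:=t+Pt^0$ turns problem~$\mathscr P$ into the problem called $\mathscr P_{\rm o}$ in \cite{BI}.

\subsection{Statement of the results for a convex indentor}

\begin{theo}\label{th:wellposed}
For every $f\in L^\infty(I)$, problem~$\mathscr P$ has exactly one solution $(t,u)$. The traction $t$ belongs to $L^p(I)$, its support is an interval $[a,b]$, and $\|u'\|_{L^\infty}\le\|g'\|_{L^\infty}$.
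\end{theo}

\begin{theo}\label{th:cont}
Let $(f_n)$ be a bounded sequence in $L^\infty(I)$ such that $\arctan f_n$ converges to $\arctan f$ in $L^\infty(I)$ weak-*. Let $(t_n,u_n)$ and $(t,u)$ be the solutions of problem~$\mathscr P$ for $f_n$ and $f$. Then:
\[
t_n\rightharpoonup t\quad\text{and}\quad f_nt_n\rightharpoonup f\,t\qquad\text{weakly in }L^p(I).
\]
Moreover, $u_n\to u$ uniformly, and the endpoints of the support of $t_n$ converge to those of the support of $t$.
\end{theo}

\begin{coro}\label{cor:homog}
Let $f_1\in L^\infty(\R)$ be $2$-periodic, and set:
\[
f_n(x):=f_1(nx),\qquad f_{\rm eff}:=\tan\Bigl(\frac12\int_I\arctan f_1\dd x\Bigr).
\]
Let $t_n$, $t_{\rm eff}$ be the corresponding tractions, and let $\tilde t_n:=t_n+Pt^0_n$ and $\tilde t_{\rm eff}:=t_{\rm eff}+Pt^0_{\rm eff}$. Then:
\[
t_n\rightharpoonup t_{\rm eff},\qquad f_nt_n\rightharpoonup f_{\rm eff}\,t_{\rm eff},\qquad
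\tilde t_n\rightharpoonup\tilde t_{\rm eff},\qquad f_n\tilde t_n\rightharpoonup f_{\rm eff}\,\tilde t_{\rm eff},
\]
weakly in $L^p(I)$, and therefore weakly-* as measures on $[-1,1]$. The total tangential force $-\int_If_nt_n\dd x$ tends to $f_{\rm eff}P$.
\end{coro}

Corollary~\ref{cor:homog} contains the main result of \cite{BI} (Theorem~19 there), in which $f_1$ is Lipschitz-continuous and the convergence is that of measures. For $g=0$, it contains \cite[Theorem~2]{BI}, with the same range of exponents. Theorem~\ref{th:wellposed} contains the existence and uniqueness on which these two statements rely.

\section{Proofs of the results}
\label{sec:proofs}

Let $\Pi^+$ be the open upper half-plane. The Cauchy transform of a measure or a function $\mu$ is:
\[
\Ca[\mu](z):=\frac1\pi\int_\R\frac{{\rm d}\mu(s)}{s-z}.
\]
For $\Phi$ holomorphic in $\Pi^+$ and $x$ real, $\Phi(x)$ means $\lim_{y\to0+}\Phi(x+iy)$. We call $\Phi$ a \emph{Herglotz function} if $\Im\Phi\ge0$ in $\Pi^+$ and $\Phi\not\equiv0$. Its \emph{phase} is then the function $x\mapsto\arg\Phi(x)\in[0,\pi]$. The phase determines whether a product or a quotient of such functions is again a Herglotz function (Theorem~\ref{th:phase}). We set:
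\[
\theta:=\frac\pi2+\arctan f=\arg(i-f),\qquad\kappa:=\frac\pi2+\pi\beta,\qquad M:=\|g'\|_{L^\infty},
\]
so that $\pi-\kappa\le\theta\le\kappa$ and $p\kappa<\pi$. We also fix a point $c\in[-1,1]$ at which $g$ is minimal. Thus $g'\le0$ to the left of $c$ and $g'\ge0$ to the right.

We work with the pressure $\sigma:=-t$ and its transform $F:=\Ca[\sigma]$. Since $F=\Hi[\sigma]+i\sigma$ a.e. on $\R$ (Theorem~\ref{th:riesz}), the first equation of problem~$\mathscr P$ reads:
\begin{equation}\label{eq:basic}
F+u'=(i-f)\,\sigma,\qquad\text{a.e. in }I.
\end{equation}

\subsection{Proof of the results for the flat punch}

We begin with the a priori estimate. It will serve both for the flat punch and for the convex indentor.

\begin{lemm}\label{lem:Lp}
Let $-1\le a<b\le1$, $Q>0$ and $K\ge0$. Let $\Phi$ be a Herglotz function which extends holomorphically to $\mathbb C\setminus[a,b]$, is real on $\R\setminus[a,b]$, and satisfies $z\Phi(z)\to-Q/\pi$ at infinity. Assume that, a.e. in $\oi{a,b}$:
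\[
\Phi=m+re^{i\vartheta},\qquad\text{with }-K\le m\le K,\quad r\ge0,\quad\pi-\kappa\le\vartheta\le\kappa .
\]
Then $\Phi=\Ca[h]$ for a function $h\ge0$ which vanishes outside $[a,b]$, has integral $Q$ and satisfies:
\[
\|h\|_{L^p}\le C\Bigl(K+\frac{Q}{b-a}\Bigr),
\]
where $C$ depends only on $p$ and $\kappa$.
\end{lemm}

\noindent\textbf{Proof.} By Theorem~\ref{th:herglotz}(iii), $\Phi=\Ca[\mu]$ for a positive measure $\mu$ of mass $Q$ on $[a,b]$. In particular, $\Phi>0$ to the left of $a$ and $\Phi<0$ to the right of $b$. We have $(b-a)\Phi=\Phi_1+\Phi_2$, where:
\begin{align*}
\Phi_1&:=(b-z)\Phi+(b-a)K=\Ca[(b-s)\mu]+Q/\pi+(b-a)K,\\
\Phi_2&:=(z-a)\Phi-(b-a)K=\Ca[(s-a)\mu]-Q/\pi-(b-a)K.
\end{align*}
The right-hand sides show that $\Phi_1,\Phi_2$ are Herglotz functions with $|\Phi_j(i)|\le Q+(b-a)K$. The function $\Phi_1$ is positive on $\R\setminus[a,b]$, and lies in $\R_++\R_+e^{i\vartheta}$ on $\oi{a,b}$. Its phase is therefore in $[0,\kappa]$. In the same way, the phase of $\Phi_2$ is in $[\pi-\kappa,\pi]$. By Lemma~\ref{lem:sector}, the measures $(b-s)\mu$ and $(s-a)\mu$ are absolutely continuous, and $\|\Phi_j\|_{L^p(I)}\le C|\Phi_j(i)|$. It remains to add the two pieces. \qed

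\medskip
For $-1\le a<b\le1$, define on $\mathbb C\setminus[a,b]$ the nonvanishing function:
\begin{equation}\label{eq:G}
G(z):=\frac1{\pi(a-z)}\exp\Bigl(-\frac1\pi\int_a^b\frac{\theta(s)}{s-z}\dd s\Bigr).
\end{equation}

\begin{lemm}\label{lem:G}
\mbox{}
\begin{itemize}
\item[(i)] $G$ is a Herglotz function whose phase is $0$ on $\oi{-\infty,a}$, $\pi-\theta$ on $\oi{a,b}$ and $\pi$ on $\oi{b,+\infty}$.
\item[(ii)] $G=\Ca[\rho]$, where $\rho\in L^p$ has integral $1$, is positive a.e. in $\oi{a,b}$ and vanishes elsewhere.
\item[(iii)] Let $\theta_n\rightharpoonup\theta$ in $L^\infty(I)$ weak-*, with $\pi-\kappa\le\theta_n\le\kappa$, and let $(a_n,b_n)\to(a,b)$. Then the corresponding functions satisfy $G_n\to G$ pointwise in $\Pi^+$ and $\rho_n\rightharpoonup\rho$ weakly in $L^p(I)$.
\end{itemize}
\end{lemm}

\noindent\textbf{Proof.} The Herglotz functions $1/(a-z)$ and $\exp\Ca[\theta\chi_{]a,b[}]$ have phases $\pi\chi_{]a,+\infty[}$ and $\theta\chi_{]a,b[}$, which gives (i). Lemma~\ref{lem:Lp} with $Q=1$ and $K=0$ gives (ii), since $\rho=|G|\sin\theta$ on $\oi{a,b}$. It also gives $\|\rho\|_{L^p}\le C/(b-a)$.

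In (iii), the convergence of $G_n$ is read on \eqref{eq:G}. The sequence $(\rho_n)$ is bounded in $L^p(I)$, and each of its weak cluster points has Cauchy transform $G$, hence equals $\rho$. \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:flat}.} Take $(a,b)=(-1,1)$. On $I$ we have $\Hi[\theta\chi_I]=\tau+\frac12\log\frac{1-x}{1+x}$, so that:
\[
\rho=|G|\sin\theta=\frac{e^{-\tau}}{\pi\sqrt{1-x^2}\sqrt{1+f^2}}.
\]
As $G=\Hi[\rho]+i\rho$ has phase $\pi-\theta=\arg(i+f)$ on $I$, we have $\Hi[\rho]-f\rho=0$ there. This is the claim for the coefficient $-f$, and $f$ is arbitrary. \qed

\medskip
Thus $\rho$ is the pressure under a flat punch which occupies $[a,b]$ and slides in the \emph{opposite} direction.

\subsection{Proof of the existence result}

Given $-1\le a<b\le1$, with $G$ and $\rho$ as above, we define two numbers, a signed measure and a function:
\begin{gather}
A:=\frac P\pi+\int_I(b-s)\,g'(s)\rho(s)\dd s,\qquad B:=\frac P\pi-\int_I(s-a)\,g'(s)\rho(s)\dd s,\label{eq:AB}\\
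\lambda:=g'\rho\dd s+\frac{B\,\delta_b-A\,\delta_a}{b-a},\qquad\qquad F:=-\frac{\Ca[\lambda]}{G}.\label{eq:F}
\end{gather}
The numbers $A$ and $B$ are chosen so that:
\begin{equation}\label{eq:moments}
\int{\rm d}\lambda=0,\qquad\int s\dd\lambda(s)=\frac P\pi .
\end{equation}
They measure the singularity of the pressure at $a$ and $b$. Such a singularity should be nonnegative and should occur only at an edge of the indentor. We therefore call the pair $(a,b)$ \emph{admissible} if:
\begin{equation}\label{eq:adm}
A\ge0,\qquad B\ge0,\qquad(1+a)A=0,\qquad(1-b)B=0.
\end{equation}

\begin{lemm}\label{lem:brouwer}
There exists an admissible pair. Every admissible pair satisfies $b-a=2$ or $\pi M(b-a)\ge P$.
\end{lemm}

\noindent\textbf{Proof.} Both $A$ and $B$ differ from $P/\pi$ by at most $M(b-a)$. If $\pi M(b-a)<P$, they are positive, and \eqref{eq:adm} forces $(a,b)=(-1,1)$. This proves the second claim.

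Set $A=B=P/\pi$ at $(a,b)=(c,c)$. By the same bound and Lemma~\ref{lem:G}(iii), $A$ and $B$ are continuous on the rectangle $[-1,c]\times[c,1]$. Map each point $(a,b)$ of this rectangle to the projection of $(a-A,b+B)$ onto it. Brouwer's theorem provides a fixed point $(a,b)$.

At this point, $A>0$ implies $a=-1$. If we had $A<0$, then $a=c$, so that $g'\ge0$ on $\oi{a,b}$ and $A\ge P/\pi$, a contradiction. Likewise $B\ge0$, and $B>0$ implies $b=1$. Finally $a<b$, because $a=b$ would give $A=B>0$ and hence $(a,b)=(-1,1)$. \qed

\begin{prop}\label{prop:exist}
Let $(a,b)$ be admissible. Then the function $F$ of \eqref{eq:F} equals $\Ca[\sigma]$, where $\sigma$ has support $[a,b]$ and $t=-\sigma$ is the traction of a solution of problem~$\mathscr P$. In addition, $\|\sigma\|_{L^p}\le C(M+P/(b-a))$.
\end{prop}

\noindent\textbf{Proof.}

\noindent\textbf{Step 1.} \textit{$F$ is a Herglotz function, and $zF(z)\to-P/\pi$ at infinity.}

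The function $F$ is holomorphic in $\mathbb C\setminus[a,b]$ and real on $\R\setminus[a,b]$. At infinity, $G\sim-1/(\pi z)$, and $\Ca[\lambda]\sim-P/(\pi^2z^2)$ by \eqref{eq:moments}. This gives the limit. For $z=x+iy\in\Pi^+$, we have:
\[
|G(z)|^2\,\Im F(z)=-\Im\Bigl(\Ca[\lambda](z)\,\overline{\Ca[\rho](z)}\Bigr)
=\frac{y}{\pi^2}\iint\frac{(s-r)\,\rho(r)}{|s-z|^2\,|r-z|^2}\dd r\dd\lambda(s).
\]
The two atoms of $\lambda$ give nonnegative contributions, since $A,B\ge0$ and $a\le r\le b$. So does the part $g'\rho$, because symmetrizing in $(r,s)$ replaces $(s-r)g'(s)$ with $\frac12(s-r)(g'(s)-g'(r))\ge0$.

\smallskip
\noindent\textbf{Step 2.} \textit{Almost everywhere, we have:}
\begin{equation}\label{eq:signs}
F+g'\le0\ \text{ on }\oi{-1,a},\qquad F+g'=re^{i\theta}\text{ with }r>0\ \text{ on }\oi{a,b},\qquad F+g'\ge0\ \text{ on }\oi{b,1}.
\end{equation}

The bounded monotone function $g'$ is differentiable at almost every $x\in I\setminus\{a,b\}$. At such a point, the quotient $(g'(s)-g'(x))/(s-x)$ is bounded in $s$. We may thus let $z=x+iy$ tend to $x$ in the identity $F(z)+g'(x)=-\Ca[\lambda-g'(x)\rho](z)/G(z)$, by dominated convergence. For almost every $x\in I$, this yields:
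\begin{equation}\label{eq:R}
F(x)+g'(x)=-\frac{R(x)}{\pi G(x)},\qquad
R(x):=\int_a^b\frac{g'(s)-g'(x)}{s-x}\,\rho(s)\dd s+\frac1{b-a}\Bigl(\frac A{x-a}+\frac B{b-x}\Bigr).
\end{equation}
The three terms of $R(x)$ are nonnegative. For the integral, this is the convexity of $g$. For the other two, it is \eqref{eq:adm}: if $-1<x<a$ then $A=0$, and if $b<x<1$ then $B=0$. They cannot all vanish, since otherwise $\lambda=g'(x)\rho$ and $F$ would be constant, contrary to Step~1. Hence $F+g'$ has the same argument as $-1/G$. By Lemma~\ref{lem:G}(i), this argument is $\pi$, $\theta$ and $0$ on the three intervals.

\smallskip
\noindent\textbf{Step 3.} \textit{Conclusion.}

By Steps 1 and 2, Lemma~\ref{lem:Lp} applies with $Q=P$ and $K=M$. It gives $F=\Ca[\sigma]$, where $\sigma\ge0$ vanishes outside $[a,b]$, has integral $P$ and satisfies the announced bound. On $\oi{a,b}$, \eqref{eq:signs} means that $F+g'=(i-f)\sigma$ and $\sigma>0$.

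Define $u\in W^{1,p}(I)$ by $u'=-\Hi[\sigma]-f\sigma$ and $u(a)=g(a)$, so that \eqref{eq:basic} holds. By \eqref{eq:signs}, $u'-g'$ is nonnegative on $\oi{-1,a}$, zero on $\oi{a,b}$ and nonpositive on $\oi{b,1}$. Therefore $u\le g$, with equality on $[a,b]$. \qed

\subsection{Proof of the uniqueness result}

\begin{lemm}\label{lem:shape}
Let $(t,u)$ be any solution of problem~$\mathscr P$, and let $\sigma=-t$ and $F=\Ca[\sigma]$. Then the support of $\sigma$ is an interval $[a,b]$ containing $c$, on which $u=g$. Almost everywhere, we have:
\begin{equation}\label{eq:shape}
0<F<-g'\ \text{ on }\oi{-1,a},\qquad F=-g'+(i-f)\sigma\ \text{ on }\oi{a,b},\qquad-g'<F<0\ \text{ on }\oi{b,1}.
\end{equation}
In particular, $|u'|\le M$.
\end{lemm}

\noindent\textbf{Proof.} The continuous function $w:=u-g\le0$ vanishes on the support $S$ of $\sigma$. Let $J$ be a component of $I\setminus S$. On $J$ we have $u'=-F$ and $F'>0$, so $u'-g'$ is strictly decreasing. If the left endpoint of $J$ is in $S$, then $w$ vanishes there, and $w\le0$ forces $u'-g'<0$ on $J$. If the right endpoint is in $S$, then likewise $u'-g'>0$ on $J$. The two cannot both occur, so $S$ is an interval $[a,b]$.

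Now \eqref{eq:shape} follows from these signs, from \eqref{eq:basic}, and from the fact that $F>0$ to the left of $a$ and $F<0$ to the right of $b$. It implies $|u'|\le M$. It also implies $g'<0$ on $\oi{-1,a}$ and $g'>0$ on $\oi{b,1}$, whence $c\in[a,b]$. \qed

\medskip
\noindent\textbf{Remark.} The auxiliary problem $\mathscr P_{\rm a}$ of \cite{BI} imposes the contact conditions on a primitive $w$ of $\varpi\,(u'-g')$, where $\varpi$ is a weight bounded above and below by positive constants. The above proof uses only that $w'$ has the sign of $u'-g'$. In both problems, $u'-g'$ is thus positive before the support of $\sigma$, zero on it and negative after it. Hence they have the same tractions, and our results apply to either formulation.

\medskip
\noindent\textbf{Proof of Theorem~\ref{th:wellposed}.} In view of Lemma~\ref{lem:brouwer}, Proposition~\ref{prop:exist} and Lemma~\ref{lem:shape}, only uniqueness is left. Let $F_1,F_2$ be the Cauchy transforms of the pressures of two solutions.

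\smallskip
\noindent\textbf{Step 1.} \textit{There are measurable functions $m:\R\to[-M,M]$ and $\omega:\R\to[0,\pi]$ such that, a.e.:}
\begin{equation}\label{eq:chord}
F_1,F_2\in m+\R_+e^{i\omega},\qquad\omega\le\kappa\ \text{ on }\oi{-\infty,c},\qquad\omega\ge\pi-\kappa\ \text{ on }\oi{c,+\infty}.
\end{equation}

Let $x>c$. For $x>1$, both $F_j(x)$ are negative. For $x<1$, we have $g'(x)\ge0$, and by \eqref{eq:shape} both $F_j(x)$ lie on the broken line formed by the segment $[-g'(x),0]$ and the half-line $-g'(x)+\R_+e^{i\theta(x)}$. There are three cases.
\begin{itemize}
\item If both values are real, take $m=0$ and $\omega=\pi$.
\item If neither is real, take $m=-g'$ and $\omega=\theta$.
\item If only one is real, say $F_1$, take $m=F_1$ and $\omega=\arg(F_2-F_1)$. Then $\omega\in[\theta,\pi]$, because $F_2-F_1\in\R_-+\R_+e^{i\theta}$.
\end{itemize}
For $x<c$, the real values are nonnegative and the segment is $[0,-g'(x)]$. The same construction works, with $\omega=0$ in the first case and $\omega\in[0,\theta]$ in the third.

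\smallskip
\noindent\textbf{Step 2.} \textit{Let $N$ be a Herglotz function with phase $\pi-\omega$. Then its measure is absolutely continuous.}

The Herglotz function $(z-c)^{1-\kappa/\pi}$ has phase $\pi-\kappa$ to the left of $c$ and $0$ to the right. By \eqref{eq:chord}, $N/(z-c)^{1-\kappa/\pi}$ is therefore a Herglotz function with phase in $[0,\kappa]$. By Lemma~\ref{lem:sector}, the functions $N(\cdot+iy)$, $0<y<1$, are bounded in $L^p_{\rm loc}(\R)$, and Theorem~\ref{th:herglotz}(ii) applies.

\smallskip
\noindent\textbf{Step 3.} \textit{Conclusion.}

Fix $L>M$. By \eqref{eq:chord}, the phase of $F_j+L$ is in $[0,\omega]$ and that of $F_j-L$ is in $[\omega,\pi]$. Consequently $(L+F_j)N$ and $(L-F_j)N$ are Herglotz functions, with phases in $[\pi-\omega,\pi]$ and $[0,\pi-\omega]$ respectively. Their sum is $2LN$, so their measures are absolutely continuous by Step~2.

Since $(F_j-m)N$ is real a.e. on $\R$, the measure of $(L+F_j)N$ has density $(L+m)\,\Im N$, which does not depend on $j$. By Theorem~\ref{th:herglotz}(i), $(F_1-F_2)N$ is an affine function of $z$. As $y\to+\infty$, we have $N(iy)=O(y)$, and $(F_1-F_2)(iy)=O(y^{-2})$ because the two pressures have the same integral. The affine function is therefore zero, and $F_1=F_2$.

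The two solutions thus have the same $t$ and the same $u'$. They have the same $u$, since both displacements equal $g(c)$ at $c$. \qed

\subsection{Proof of the homogenization results}

\noindent\textbf{Proof of Theorem~\ref{th:cont}.} By hypothesis, $\theta_n\rightharpoonup\theta$ in $L^\infty(I)$ weak-*. Let $(a_n,b_n)$ be an admissible pair for $f_n$. By uniqueness, $\sigma_n:=-t_n$ is the pressure given by Proposition~\ref{prop:exist} for this pair. By Lemma~\ref{lem:brouwer}, $b_n-a_n$ is bounded away from $0$, so $(\sigma_n)$ is bounded in $L^p(I)$.

Consider a subsequence along which $(a_n,b_n)\to(a,b)$. By Lemma~\ref{lem:G}(iii), we can pass to the limit in \eqref{eq:AB}, \eqref{eq:F} and \eqref{eq:adm}. Hence $(a,b)$ is admissible for $f$, and $\Ca[\sigma_n]$ converges pointwise in $\Pi^+$ to the function \eqref{eq:F} built from $f$ and $(a,b)$. By Proposition~\ref{prop:exist} and uniqueness, this function is $\Ca[\sigma]$ with $\sigma:=-t$, and $[a,b]$ is the support of $\sigma$. These limits do not depend on the subsequence. So the whole sequence $(a_n,b_n)$ converges to $(a,b)$ and, as in Lemma~\ref{lem:G}, $t_n\rightharpoonup t$ weakly in $L^p(I)$.

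The product $f_nt_n$ is now given by the equation itself. Since $u_n'=g'$ on the support of $t_n$, we have:
\[
f_nt_n=\bigl(g'-\Hi[t_n]\bigr)\chi_{]a_n,b_n[}\ \rightharpoonup\ \bigl(g'-\Hi[t]\bigr)\chi_{]a,b[}=f\,t,\qquad\text{weakly in }L^p(I).
\]
Here we used that $\Hi$ is bounded on $L^p(\R)$, and that $\varphi\chi_{]a_n,b_n[}\to\varphi\chi_{]a,b[}$ strongly in $L^{p/(p-1)}$ for every $\varphi$ in that space. It follows that $u_n'\rightharpoonup u'$. As $|u_n'|\le M$ and $u_n(c)=g(c)=u(c)$, the sequence $(u_n)$ converges uniformly to $u$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:homog}.} By periodicity, $\arctan f_n$ converges in $L^\infty(I)$ weak-* to its mean value, which is $\arctan f_{\rm eff}$. Apply Theorem~\ref{th:cont} to the indentor $g$, and then to the flat indentor, whose tractions are $-Pt_n^0$ by Proposition~\ref{prop:flat}. Subtracting gives the claims on $\tilde t_n$. Testing $f_nt_n$ against the constant $1$ gives the limit of the tangential force. \qed

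\section*{Appendix A: Hilbert transform and Herglotz functions}

The first theorem can be found in \cite[Chapter~V]{Tit}, and the next two in \cite[Theorems~2.2--2.4]{GT}. Nonzero real constants count here as Herglotz functions, and for them the statements are trivial.

\begin{theo}[M. Riesz]\label{th:riesz}
For $1<q<\infty$, the operator $\Hi$ is bounded on $L^q(\R)$. For real $h\in L^q(\R)$, we have $\Ca[h](x)=\Hi[h](x)+ih(x)$ for almost every $x$. In particular, $\Ca[h]$ determines $h$.
\end{theo}

\begin{theo}\label{th:herglotz}
Let $\Phi$ be a Herglotz function. Then $\Phi(x)$ exists, and is finite and nonzero, for almost every $x\in\R$. Moreover:
\begin{itemize}
\item[(i)] There are unique $c_0\in\R$, $c_1\ge0$ and a unique nonnegative measure $\mu$ with $\int{\rm d}\mu/(1+s^2)<\infty$, called \emph{the measure of $\Phi$}, such that:
\[
\Phi(z)=c_0+c_1z+\frac1\pi\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\dd\mu(s).
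\]
We have $\Phi(iy)/(iy)\to c_1$ as $y\to+\infty$. The absolutely continuous part of $\mu$ has density $\Im\Phi(x)$.
\item[(ii)] If the functions $\Im\Phi(\cdot+iy)$, $0<y<1$, are bounded in $L^q_{\rm loc}(\R)$ for some $q>1$, then $\mu$ is absolutely continuous.
\item[(iii)] If $\Phi$ extends holomorphically to $\mathbb C\setminus[a,b]$, is real on $\R\setminus[a,b]$ and satisfies $z\Phi(z)\to-Q/\pi$ at infinity, then $\mu$ is carried by $[a,b]$, has mass $Q$, and $\Phi=\Ca[\mu]$.
\end{itemize}
\end{theo}

\begin{theo}\label{th:phase}
The argument of a Herglotz function is the Poisson integral of its phase. Every measurable function $\R\to[0,\pi]$ is the phase of a Herglotz function.
\end{theo}

Consider a function obtained by multiplying and dividing finitely many Herglotz functions. By Theorem~\ref{th:phase}, if the corresponding signed sum of their phases takes its values in $[0,\pi]$, then it is a Herglotz function having that sum as its phase.

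The last lemma is the classical estimate of Kolmogorov, Smirnov and Zygmund (see \cite[Chapter~VII]{Zyg}, and compare \cite[Theorem~2.4(iv)]{GT}). We recall its proof.

\begin{lemm}\label{lem:sector}
Let $\Phi$ be a Herglotz function whose phase takes its values in an interval of length $\kappa$, and let $1<p<\pi/\kappa$. Then, for all $y\ge0$:
\[
\int_\R\frac{|\Phi(x+iy)|^p}{1+x^2}\dd x\le\frac{\pi}{\cos(p\kappa/2)}\,|\Phi(i+iy)|^p ,
\]
and the measure of $\Phi$ is absolutely continuous.
\end{lemm}

\noindent\textbf{Proof.} Let $\xi$ be the midpoint of the interval. By Theorem~\ref{th:phase}, $|\arg\Phi-\xi|\le\kappa/2$ throughout $\Pi^+$. The harmonic function $v:=\Re\bigl((e^{-i\xi}\Phi)^p\bigr)$ thus satisfies:
\[
0<\cos(p\kappa/2)\,|\Phi|^p\le v\le|\Phi|^p .
\]
For $y>0$, the positive harmonic function $v(\cdot+iy)$ dominates the Poisson integral of its boundary values. At the point $i$, this gives the inequality. The case $y=0$ follows from Fatou's lemma, and the last claim from Theorem~\ref{th:herglotz}(ii). \qed

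\end{document}
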